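\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs,tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Property}
\newcommand{\NP}{\textsf{NP}}

\title{A Short Proof that Recognizing DAGs\\ with Page-Number 2 is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed acyclic graph (DAG) has page-number at most $2$ if its vertices can be placed on a line in topological order so that each edge can be drawn on one of the two sides of the line without crossings. Confirming a conjecture of Heath and Pemmaraju, Bekos et al.\ [\emph{Theor.\ Comput.\ Sci.}, 2023] showed that this property is \NP-complete to test. They gave one reduction for $st$-planar graphs and another for planar posets. We derive both results from a single, simpler reduction, which only ever attaches paths of length two to a directed path. It produces $st$-planar graphs without transitive edges, and so it also answers the question with which their paper ends.
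\end{abstract}

\section{Introduction}

In a \emph{book embedding}, the vertices of a graph lie on a line, the \emph{spine}, and the edges are distributed among half-planes bounded by the spine, the \emph{pages}, without crossings. The least possible number of pages is the \emph{page-number}. Four pages suffice for every planar graph~\cite{Yan89}. Two pages suffice exactly for the subgraphs of planar Hamiltonian graphs~\cite{BK79}, and these are \NP-complete to recognize~\cite{Wig82}.

For a DAG, one also demands that all edges point the same way along the spine~\cite{NP89}. Two pages are then enough for series-parallel DAGs~\cite{DDLW06} and for $N$-free upward planar DAGs~\cite{MS09}, while general upward planar DAGs have sublinear page-number~\cite{JMU22}. Heath and Pemmaraju~\cite{HP99} gave a linear-time test for one page, proved \NP-completeness for six pages, and conjectured it for two. Binucci et al.~\cite{BDDDMP19} established it for every fixed number of pages from three on, and Bekos et al.~\cite{BDFGMR23} proved the conjecture. The two-page problem in which the page of every edge is prescribed has recently been shown to be \NP-complete as well~\cite{DFR26}.

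Bekos et al.\ give two reductions, whose analysis relies on earlier results about Hamiltonian completions. The first, for $st$-planar graphs, represents variables by double ladders joined by connector gadgets, and it uses transitive edges in its clause gadget. The second, for planar posets, avoids transitive edges by means of an eleven-vertex clause gadget that has sources and sinks of its own. They ask whether hardness persists when both restrictions are imposed at once.

\medskip\noindent\textbf{Our contribution.}
We prove that it does (Theorem~\ref{thm:main}), which gives both theorems of~\cite{BDFGMR23} with one reduction. Our graphs grow from a directed path by the addition of \emph{ears} with one inner vertex. In Section~\ref{sec:prelim} we show, directly from the definitions, that embedding such a graph in two pages amounts to choosing one edge per ear subject to two local rules. In Section~\ref{sec:reduction} we encode a formula in these rules: a variable is a zigzag of ears, and a clause is three ears. Section~\ref{sec:conclusions} concludes the paper.

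Several ideas come from earlier work. From~\cite{BDFGMR23} we keep the source problem, the use of a strip of four-sided faces to carry a truth value, and a clause vertex that finds room on the spine only if the clause is satisfied. The proof of Lemma~\ref{lem:build} follows the face-by-face construction of book embeddings in~\cite{MS09,BDDDMP19}. The only result that the reduction takes for granted is the hardness of the source problem.

\section{Preliminaries}\label{sec:prelim}

A drawing of a DAG is \emph{upward} if every edge is a curve that rises strictly from its tail to its head. A DAG is \emph{$st$-planar} if it has a single source $s$, a single sink $t$, and a planar drawing with $s$ and $t$ on the outer face. An edge $yz$ is \emph{transitive} if there is another directed path from $y$ to $z$. A \emph{planar poset} is a DAG that has an upward planar drawing and no transitive edge.

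Given a topological order $\prec$, an edge $yz$ \emph{spans} a vertex $w$ if $y\prec w\prec z$. Two edges \emph{cross} if each spans an endpoint of the other. A \emph{$2$-page book embedding} consists of a topological order and an assignment of every edge to the \emph{left} or the \emph{right page} such that crossing edges get different pages. With a vertical spine and semicircular edges, it is an upward planar drawing. Since page-number~$1$ can be tested in linear time~\cite{HP99}, it does not affect the complexity whether one asks for page-number exactly~$2$ or at most~$2$. We ask the latter.

\paragraph{Ear graphs.}
Start with a directed path from $s$ to $t$, the \emph{base path}. We maintain two directed paths $L$ and $R$ from $s$ to $t$, the \emph{left} and \emph{right boundary}; initially both are the base path. To add a \emph{left ear}, choose a subpath of $L$ with at least two edges, say from $y$ to $z$. Add a new vertex $w$ with the \emph{lower edge} $yw$ and the \emph{upper edge} $wz$, and replace the chosen subpath in $L$ by the path $y,w,z$. We call this ear $w$, its \emph{tail} is $y$, and its \emph{head} is $z$. The chosen subpath is denoted by $Q(w)$, and $w$ \emph{covers} its edges. \emph{Right ears} are defined in the same way with $R$. An \emph{ear graph} is a DAG given by a sequence of such additions.

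An edge of the base path is covered at most once from each side. An edge of an ear is covered at most once, and only by an ear of the same side. We call an upward planar drawing \emph{faithful} if every left ear $w$ lies to the left of $Q(w)$ and every right ear $w$ lies to the right of $Q(w)$.

\begin{prp}\label{prp:class}
Every ear graph is both an $st$-planar graph and a planar poset.
\end{prp}
\begin{proof}
The only source is $s$ and the only sink is $t$. Drawing each new ear just outside its boundary gives an upward planar drawing with $s$ and $t$ on the outer face. The edges of a new ear $w$ are not transitive, as $w$ has one incoming and one outgoing edge. No old edge becomes transitive either, because a path through $w$ can be rerouted along $Q(w)$ without getting shorter.
\end{proof}

\paragraph{Hosts.}
Suppose that for each ear $w$ we choose one edge of $Q(w)$, its \emph{host}. The ear is \emph{low} if its host is the first edge of $Q(w)$, and \emph{high} if its host is the last edge of $Q(w)$. The choice is \emph{valid} if it obeys two rules.
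\begin{itemize}
\item[(V1)] Different ears have different hosts.
\item[(V2)] If the lower edge of an ear $w$ is a host, then $w$ is low. If its upper edge is a host, then $w$ is high.
\end{itemize}
Rule (V1) only concerns edges of the base path, since no other edge is covered twice.

\begin{lemma}\label{lem:read}
An ear graph with a faithful $2$-page book embedding has a valid choice of hosts.
\end{lemma}
\begin{proof}
Exactly one edge of $Q(w)$ spans $w$; take it as the host of $w$. By faithfulness, the host of a left ear is on the right page and the host of a right ear is on the left page. As ears of the same side cover no common edge, (V1) follows.

Let $w$ be, say, a left ear with host $y'z'$, and suppose that its lower edge $yw$ is a host. Only a left ear can cover $yw$, so $yw$ and $y'z'$ are both on the right page. If $w$ were not low, then $y\prec y'\prec w\prec z'$, and these two edges would cross. The upper edge is symmetric, so (V2) holds.
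\end{proof}

\begin{lemma}\label{lem:build}
An ear graph with a valid choice of hosts has a $2$-page book embedding.
\end{lemma}
\begin{proof}
We add the ears in order and maintain a $2$-page book embedding with two invariants.
\begin{itemize}
\item[(I1)] No edge on the left page spans a vertex of $L$, and no edge on the right page spans a vertex of $R$.
\item[(I2)] An edge that is the host of an ear still to be added spans no vertex.
\end{itemize}
Both hold for the base path, with any page assignment. Let the next ear be, say, a left ear $w$ from $y$ to $z$ with host $y'z'$. By (I2), $y'$ and $z'$ are consecutive on the spine. Insert $w$ between them, put $y'z'$ on the right page, and put $yw$ and $wz$ on the left page. The order is still topological.

The edge $y'z'$ spans only $w$, which is not on $R$ and has no edge on the right page. Hence the right page has no crossing and satisfies (I1). An old edge that remains on the left page spans none of $y,y',z',z$, by (I1). As it differs from $y'z'$, it does not span $w$ either, so it crosses neither new edge. The new edges belong to the new $L$ and therefore span none of its vertices. Hence the left page also has no crossing and satisfies (I1).

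For (I2), the only old edge that spanned no vertex and now spans one is $y'z'$, and it hosts no other ear by (V1). If $yw$ is a host, then $y=y'$ by (V2), so $yw$ spans no vertex. Likewise, if $wz$ is a host, then $z=z'$.
\end{proof}

\section{\NP-completeness Proof for $st$-Planar Posets}\label{sec:reduction}

An instance of \textsc{Planar Monotone 3-SAT} is a CNF formula $\phi$ in which each clause has at most three literals and is either \emph{positive} (no literal is negated) or \emph{negative} (all are). The formula comes with a crossing-free drawing. In it, the variables are disjoint segments of a horizontal line, the positive clauses are horizontal segments above the line, the negative clauses are horizontal segments below it, and each clause is joined to its variables by vertical \emph{legs}. De Berg and Khosravi~\cite{dBK12} proved that deciding whether such a formula is satisfiable is \NP-complete.

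By drawing copies of a leg right next to it, we may assume that every clause has exactly three legs. Number the legs $1,\dots,N$ by going through the variables from left to right. At each variable, list \emph{first the positive legs and then the negative legs}, each group from left to right. We write a clause as the triple $(i,j,k)$ of its legs, with $i<j<k$. Since the drawing has no crossings, the following holds.
\begin{itemize}
\item[($*$)] If $(i,j,k)$ and $(i',j',k')$ are different clauses of the same sign, and one of $i,j,k$ lies between $i'$ and $k'$, then all three do.
\end{itemize}
We now turn $\phi$ into an ear graph $H$; see Fig.~\ref{fig:gadgets}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.3pt},font=\small]
\begin{scope}
\foreach \p/\h in {0/0,1/1.6,2/3.2,3/5.0}
  {\node[v,label=right:{$u_{\p}$}] (u\p) at (0,\h) {};}
\foreach \p/\h in {0/0.8,1/2.4,2/4.2,3/5.8}
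  {\node[v,label=left:{$v_{\p}$}] (v\p) at (0,\h) {};}
\draw[very thick] (0,0)--(0,5.8);
\node[circle,draw,fill=white,inner sep=1.4pt] at (0,3.7) {};
\foreach \p/\h in {1/0.8,2/2.4,3/4.2}
  {\node[v,label=left:{$\ell_{\p}$}] (l\p) at (-1.3,\h) {};}
\foreach \p/\h in {1/1.6,2/3.2,3/5.0}
  {\node[v,label=right:{$r_{\p}$}] (r\p) at (1.3,\h) {};}
\draw (u0)--(l1)--(u1)--(l2)--(u2)--(l3)--(u3);
\draw (v0)--(r1)--(v1)--(r2)--(v2)--(r3)--(v3);
\node at (0,-0.6) {(a)};
\end{scope}
\begin{scope}[xshift=8cm,yshift=0.3cm]
\node[v,label=right:{$u_{i-1}$}] (im) at (0,0) {};
\node[v,label=right:{$\ell_i$}] (li) at (-0.8,0.6) {};
\node[v,label=right:{$u_i$}] (ui) at (0,1.2) {};
\node[v,label=right:{$u_{j-1}$}] (jm) at (0,2.0) {};
\node[v,label=right:{$\ell_j$}] (lj) at (-0.8,2.6) {};
\node[v,label=right:{$u_j$}] (uj) at (0,3.2) {};
\node[v,label=right:{$u_{k-1}$}] (km) at (0,4.0) {};
\node[v,label=right:{$\ell_k$}] (lk) at (-0.8,4.6) {};
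\node[v,label=right:{$u_k$}] (uk) at (0,5.2) {};
\draw (im)--(li)--(ui) (jm)--(lj)--(uj) (km)--(lk)--(uk);
\draw[dotted,thick] (ui)--(jm) (uj)--(km);
\node[v,label=left:{$a$}] (a) at (-1.7,2.6) {};
\node[v,label=left:{$b$}] (b) at (-2.1,4.4) {};
\node[v,label=left:{$c$}] (c) at (-3.9,4.4) {};
\draw[thick,blue] (li)--(a)--(uj) (a)--(b)--(uk) (li)--(c)--(uk);
\node at (-1.5,-0.9) {(b)};
\end{scope}
\end{tikzpicture}
\caption{All edges point upward. (a) The base path (bold) and the first six ears, when legs $1$ and $2$ belong to one variable and leg $3$ to the next. (b) The gadget of a positive clause $(i,j,k)$. Dotted lines are parts of the left boundary, possibly empty.}
\label{fig:gadgets}
\end{figure}

\paragraph{Variable gadget.}
The base path is $u_0,v_0,u_1,v_1,\dots,u_N,v_N$, except that the edge $u_pv_p$ is subdivided once whenever legs $p$ and $p+1$ belong to different variables. For $p=1,\dots,N$ in turn, add
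\[
\text{a left ear $\ell_p$ from $u_{p-1}$ to $u_p$,}\qquad\text{then a right ear $r_p$ from $v_{p-1}$ to $v_p$.}
\]
The gadget of a variable $x$ consists of the ears $\ell_p,r_p$ for the legs $p$ of $x$, in this order. Within a gadget, the last edge covered by one ear is the first edge covered by the next, and all ears except possibly the first and the last cover exactly two edges.

\begin{prp}\label{prp:variable}
In a valid choice of hosts, if $p<q$ are legs of the same variable and $\ell_p$ is high, then $r_q$ is not low.
\end{prp}
\begin{proof}
If an ear of the gadget is high, then by (V1) the next one is not low. If that ear covers only two edges, it is therefore high. Apply this along $\ell_p,r_p,\ell_{p+1},\dots,\ell_q,r_q$.
\end{proof}

\paragraph{Clause gadget.}
We process the clauses $(i,j,k)$ in non-decreasing order of $k-i$. For a positive clause, add three left ears:
\[
a\text{ from $\ell_i$ to $u_j$},\qquad b\text{ from $a$ to $u_k$},\qquad c\text{ from $\ell_i$ to $u_k$}.
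\]
This is possible because no edge of $\ell_i$, $\ell_j$, or $\ell_k$ has been covered yet. Indeed, the gadget of an earlier positive clause $(i',j',k')$ covers an edge of $\ell_p$ only if $i'\le p\le k'$, and for $p\in\{i,j,k\}$ this would give $k-i<k'-i'$ by~($*$). The covered paths are
\[
Q(a)=(\ell_i,u_i,\dots,u_{j-1},\ell_j,u_j),\qquad
Q(b)=(a,u_j,\dots,u_{k-1},\ell_k,u_k),\qquad
Q(c)=(\ell_i,a,b,u_k).
\]
For a negative clause, add three right ears: $a$ from $v_{j-1}$ to $r_k$, then $b$ from $v_{i-1}$ to $a$, and then $c$ from $v_{i-1}$ to $r_k$. This is the positive gadget turned by $180^\circ$ with all edges reversed. That symmetry exchanges left and right, the ears $\ell$ and $r$, and high and low, so we only argue about positive gadgets.

\begin{prp}\label{prp:clause}
In a valid choice of hosts, every positive clause has a leg $p$ with $\ell_p$ high, and every negative clause has a leg $q$ with $r_q$ low.
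\end{prp}
\begin{proof}
Let $(i,j,k)$ be positive. We apply (V2) repeatedly, starting from the host of $c$.
\begin{itemize}
\item If it is $\ell_ia$, then $a$ is low, with host $\ell_iu_i$. So $\ell_i$ is high.
\item If it is $ab$, then $b$ is low, with host $au_j$. So $a$ is high, with host $\ell_ju_j$, and $\ell_j$ is high.
\item If it is $bu_k$, then $b$ is high, with host $\ell_ku_k$. So $\ell_k$ is high.\qedhere
\end{itemize}
\end{proof}

In order to use Lemma~\ref{lem:read}, we check that no ear of $H$ can change sides.

\begin{prp}\label{prp:faithful}
Every upward planar drawing of $H$ is faithful, possibly after a reflection.
\end{prp}
\begin{proof}
Reflect the drawing so that $\ell_1$ is to the left of the base path, and consider the other ears in order. Suppose that all earlier ears are on their correct sides. Together with the base path, they divide the horizontal strip between $s$ and $t$ into a region left of $L$, a region right of $R$, and one inner face for each earlier ear $w$, bounded by that ear and $Q(w)$. The next ear runs inside one of these regions. It therefore suffices to show that one of its ends is not on the boundary of the opposite side, and that no inner face is incident to both of its ends.

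For an ear of a variable gadget, the preceding ear has removed its tail from the opposite boundary, and its head lies above all inner faces present so far.

For an ear of a positive clause $(i,j,k)$, the tail is $\ell_i$ or $a$, which is not on $R$. The only inner faces incident to the tail are the face of $\ell_i$ when $a$ is added, the face of $a$ when $b$ is added, and these two faces when $c$ is added. Their topmost vertices are $u_i$ and $u_j$, respectively, so in each case they lie below the head.
\end{proof}

\begin{theorem}\label{thm:main}
It is \NP-complete to decide whether a DAG has page-number~$2$, even for inputs that are both $st$-planar graphs and planar posets.
\end{theorem}
\begin{proof}
A $2$-page book embedding can be verified in polynomial time, so the problem is in \NP. The graph $H$ has $O(N)$ vertices and is built in polynomial time. By Property~\ref{prp:class}, it belongs to both classes. By Lemmas~\ref{lem:read} and~\ref{lem:build} and Property~\ref{prp:faithful}, it has a $2$-page book embedding if and only if it has a valid choice of hosts. We show that such a choice exists if and only if $\phi$ is satisfiable.

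Given a valid choice, set a variable to \texttt{true} exactly if it has a positive leg $p$ with $\ell_p$ high. By Property~\ref{prp:clause}, all positive clauses are satisfied, and each negative clause has a leg $q$ with $r_q$ low. Every positive leg $p$ of the variable of $q$ satisfies $p<q$, so $\ell_p$ is not high by Property~\ref{prp:variable}. This variable is thus \texttt{false}, and the negative clause is satisfied too.

Conversely, take a satisfying assignment. Make all ears in the gadget of a variable high if it is \texttt{true}, and low if it is \texttt{false}. Only consecutive ears in the sequence $\ell_1,r_1,\dots,\ell_N,r_N$ cover a common edge. Within a gadget, that edge is the last for one ear and the first for the other, so only one of them takes it. Between two gadgets, $r_p$ and $\ell_{p+1}$ share the two halves of the subdivided edge $u_pv_p$; here $r_p$ can only take the upper half and $\ell_{p+1}$ only the lower half. Clause gadgets cover no edge of the base path, so (V1) holds whichever hosts we give them.

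Let $e_p$ be the edge of $\ell_p$ that (V2) allows as a host, that is, the upper edge if $\ell_p$ is high and the lower edge if $\ell_p$ is low. For a positive clause $(i,j,k)$, pick a leg whose variable is \texttt{true} and use its row of the following table.
\begin{center}
\begin{tabular}{clll}
\toprule
leg & host of $a$ & host of $b$ & host of $c$\\
\midrule
$i$ & $e_i=\ell_iu_i$ \ ($a$ is low) & $e_k$ & $\ell_ia$\\
$j$ & $e_j=\ell_ju_j$ \ ($a$ is high) & $au_j$ \ ($b$ is low) & $ab$\\
$k$ & $e_j$ & $e_k=\ell_ku_k$ \ ($b$ is high) & $bu_k$\\
\bottomrule
\end{tabular}
\end{center}
Each entry is either some $e_p$, or an edge of $a$ or $b$ that (V2) allows by the remarks in its row. Negative clauses are treated symmetrically. No other edge of an ear is a host, so (V2) holds and the choice is valid.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

One reduction shows that recognizing DAGs with page-number~$2$ is \NP-complete for $st$-planar graphs, for planar posets, and for the intersection of the two classes, which was the case left open in~\cite{BDFGMR23}. In our graphs, every inner face has one side with exactly two edges, but the other side can be long. Does the problem remain \NP-complete for $st$-planar graphs without transitive edges in which all inner faces have bounded size?

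\end{document}
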